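# New exponents for Mahler's Z-numbers and for the 3x+1 exceptional set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there are $O(X^{0.55})$ Z-numbers up to $X$, improving Flatto's exponent $0.5849\ldots$ from 1992. We also prove that only $O(X^{0.943})$ integers up to $X$ have infinite $3x+1$ stopping time, improving the exponent $0.9499\ldots$ given by Lagarias in 1985. Both old exponents are the limit of what the first $\log_2X$ steps of an orbit can give. We use further steps by combining Fourier analysis on $(\mathbb R\times\mathbb Q_2)/\mathbb Z[1/2]$ with the Subspace Theorem and additive energy estimates.

## 1. Introduction

### Z-numbers

A real number $\xi>0$ is a *Z-number* if the fractional part of $\xi(3/2)^i$ is less than $1/2$ for every integer $i\ge0$. Whether any exist is Mahler's $3/2$ problem. Let $Z(X)$ be the number of Z-numbers up to $X$. Mahler [M68] proved $Z(X)\ll X^{0.7}$, and Flatto [F] improved this to
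$$Z(X)\ll X^{\log_2(3/2)}=X^{0.58496\ldots}.$$
To my knowledge this is the best previous bound. See [AEV] for a recent account of the problem.

**Theorem 1.** $Z(X)\ll X^{0.55}$.

### The 3x+1 problem

Let $T(n)=n/2$ for even $n$ and $T(n)=(3n+1)/2$ for odd $n$. The *stopping time* $\sigma(n)$ is the least $k\ge1$ with $T^k(n)<n$, or $\infty$ if there is none. The $3x+1$ conjecture is equivalent to $\sigma(n)<\infty$ for all $n>1$.

Terras [Te] and Everett [Et] proved that the exceptions have density zero. Lagarias [L, Theorems D and F] gave the bound
$$\#\{n\le X:\sigma(n)=\infty\}\ll X^{\mathsf H(\log_32)}=X^{0.94995\ldots},$$
where $\mathsf H$ is the binary entropy function. Much more has since been proved about how far typical orbits descend, notably by Tao [Ta] and Inselmann [I]. However, I know of no smaller exponent for this exceptional set. The same exponent is obtained in the recent paper [PT, §4].

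**Theorem 2.** $\#\{n\le X:\ \sigma(n)>\tfrac43\log_2n\}\ll X^{0.943}$.

In particular, only $O(X^{0.943})$ integers up to $X$ are the least element of a cycle or of a divergent orbit.

These theorems do not decide Mahler's problem or the $3x+1$ conjecture. Their implied constants are ineffective.

### Method and credits

In both problems, the first $k$ parities of an orbit correspond bijectively to its starting value modulo $2^k$. The old bounds take $2^k\approx X$ and count admissible parity words. When $2^k$ is much larger than $X$, one must instead show that few admissible words correspond to small residues.

Our starting point is the idea of Morgenbesser, Steiner and Thuswaldner [MST]. To study digits in base $3/2$, they embed $\mathbb Z[1/2]$ as a lattice in $\mathbb R\times\mathbb Q_2$ and detect digit conditions by characters of the quotient. The resulting Fourier coefficients factor over the digits. We use the same characters to compare a 2-adic condition, the parity word, with a real one, $n\le X$.

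We cannot estimate the resulting character sums individually. The main new step, Lemma 4, shows that the frequencies seen by many interlaced blocks of digits are jointly almost as well separated as possible. Hölder's inequality then reduces the count to the additive energies of single blocks.

Diophantine approximation was applied to powers of $3/2$ by Mahler [M57]. Our use of Hölder's inequality resembles an argument for linear codes in [BDIR]. Factoring $3x+1$ character sums after conditioning on block data appears in [Ta]. Yu [Y] recently passed the analogous barrier for the ternary digits of $2^n$ by a different mechanism, pointwise Fourier decay under the 3-adic logarithm.

The only deep result we use is the following consequence of the Subspace Theorem. For an integer $x\ne0$, let $x^*$ be its largest positive divisor coprime to $6$.

**Theorem E** (Evertse [Ev, Theorem 1 and Corollary 1]). *Let $r\ge1$ and $0<\varepsilon<1$. Let $y_0,\dots,y_r$ be integers with greatest common divisor $1$ and sum $0$, such that no proper nonempty subsum vanishes. Then*
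$$y_0^*\cdots y_r^*\gg_{r,\varepsilon}\big(\max_i|y_i|\big)^{1-\varepsilon}.$$

We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\mathbb Z$. For a finite set $A\subset\mathbb Z$ and an even integer $q\ge2$, put
$$F_A(t)=\sum_{a\in A}e(at),\qquad E_q(A)=\int_0^1|F_A(t)|^q\,dt .$$
Thus $E_q(A)$ counts the solutions in $A$ of $a_1+\dots+a_{q/2}=a_{q/2+1}+\dots+a_q$.

## 2. A counting inequality

Let $q\ge2$ be even, let $K$ be a positive multiple of $q$, and let $\ell\ge1$ be an integer. Put $Q=2^\ell$, and let $B$ satisfy $2^\ell\le B\le3^\ell$. For $1\le j\le K$, suppose we are given

- a number $P_j\in\{1,3,\dots,3^\ell\}$;
- an integer $R_j$ with $\max(P_j,B)\le R_j\le9^\ell$;
- a set $A_j\subset\{0,1,\dots,R_j\}$.

Put $\Pi_j=P_1\cdots P_j$ and $\Pi_0=1$. Assume that
$$\Pi_j\ge B^{j-1}\qquad(1\le j\le K).\tag{1}$$

In this section, $U\lesssim V$ means $U\le C_1e^{C_2\ell}V$, where $C_1$ depends only on $q$ and $K$, and **$C_2$ depends only on $q$**. In the applications $K$ is large and $K\ell\asymp\log X$, so $e^{C_2\ell}$ is a small power of $X$.

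**Theorem 3.** *Suppose that*
$$X\ge(Q/B)^K(R_1\cdots R_K)^{1-1/q}.\tag{2}$$
*Let $N$ be the number of integers $n_0\in[1,X]$ for which there are integers $n_1,\dots,n_K$ with $Qn_j-P_jn_{j-1}\in A_j$ for all $j$. Then*
$$N\lesssim\frac X{Q^K}\prod_{j=1}^K\big(R_jE_q(A_j)\big)^{1/q}.$$

### 2.1. Reduction to character sums

Let $\lambda:\mathbb Q_2\to\mathbb Z[1/2]/\mathbb Z\subset\mathbb R/\mathbb Z$ be the 2-adic fractional part. It is a homomorphism with kernel $\mathbb Z_2$, and $\lambda(y)\equiv y\pmod1$ for $y\in\mathbb Z[1/2]$. The last property says that the character $e(\lambda(z_2)-z_\infty)$ of [MST] is trivial on the lattice $\mathbb Z[1/2]$. Define
$$\theta_j=\lambda\big(Q^{j-1-K}/\Pi_j\big).$$

If $a_j=Qn_j-P_jn_{j-1}$, then telescoping gives
$$\frac{n_K}{\Pi_K}-\frac{n_0}{Q^K}=\sum_{j=1}^Ka_j\frac{Q^{j-1-K}}{\Pi_j}.$$
Applying $\lambda$, we get $-n_0/Q^K\equiv\sum_ja_j\theta_j\pmod1$. So the tuple $(a_j)$ determines $n_0$ modulo $Q^K$, and it satisfies $\|\sum_j a_j\theta_j\|\le X/Q^K$.

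Let $H=\max(1,\lfloor Q^K/(2X)\rfloor)$. Then $\|\sum_j a_j\theta_j\|\le1/(2H)$. The normalized Fejér kernel
$$\frac1H\sum_{|h|<H}\Big(1-\frac{|h|}H\Big)e(ht)=\Big(\frac{\sin\pi Ht}{H\sin\pi t}\Big)^2$$
is nonnegative, and is at least $4/\pi^2$ when $\|t\|\le1/(2H)$. Sum it at $t=\sum_j a_j\theta_j$ over $A_1\times\dots\times A_K$. Since $\lceil X/Q^K\rceil/H\le4X/Q^K$, we obtain
$$N\ll\frac X{Q^K}\sum_{0\le h<H}\ \prod_{j=1}^K|F_{A_j}(h\theta_j)|.\tag{3}$$

### 2.2. Separation of frequencies

Split $\{1,\dots,K\}$ into $s=K/q$ groups of $q$ consecutive indices. A *transversal* is a set containing exactly one index from each group.

**Lemma 4.** *Let $J$ be a transversal. If $h$ is a nonzero integer with $\|h\theta_j\|\le1/R_j$ for all $j\in J$, then*
$$|h|\gtrsim B^K\Big/\prod_{j\notin J}R_j .$$

*Proof.* The right side is at most $B^{K/q}\le Q^K$, so we may assume $|h|\le Q^K$. Write $J=\{j_1<\dots<j_s\}$, and put $j_0=0$ and $j_{s+1}=K+1$. All gaps $j_{i+1}-j_i$ are less than $2q$.

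*Step 1: writing $h$ as a sum.* For $j\in J$, choose a representative $t_j\in\mathbb Z[1/2]$ of $h\theta_j$ with $|t_j|\le1/R_j$. Then
$$t_j-hQ^{j-1-K}/\Pi_j\in\mathbb Z_2 .$$
In particular $t_jQ^{K+1-j}$ lies in $\mathbb Z[1/2]\cap\mathbb Z_2=\mathbb Z$. The integer $u_j=t_j\Pi_jQ^{K+1-j}$ therefore satisfies
$$\Pi_j\mid u_j,\qquad u_j\equiv h\pmod{Q^{K+1-j}}.$$
Since $R_j\ge\max(P_j,Q)$, it also satisfies
$$|u_j|\le\Pi_jQ^{K-j},\qquad |u_j|\le\Pi_{j-1}Q^{K+1-j}.\tag{4}$$
Put $u_0=h$ and $u_{K+1}=0$. The first bound in (4) holds for $j=0$, and the second holds for $j=K+1$.

For $0\le i\le s$, let $x_i=u_{j_i}-u_{j_{i+1}}$. Then $h=x_0+\dots+x_s$. The divisibility properties above give
$$x_i=c_i\,\Pi_{j_i}Q^{K+1-j_{i+1}},\qquad c_i\in\mathbb Z.$$
Apply the first bound in (4) to $u_{j_i}$ and the second to $u_{j_{i+1}}$. This gives
$$|c_i|\le Q^{j_{i+1}-j_i-1}+\frac{\Pi_{j_{i+1}-1}}{\Pi_{j_i}}\le2\prod_{j_i<j<j_{i+1}}R_j .\tag{5}$$
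In particular, each $|c_i|$ is at most $2\cdot9^{2q\ell}\lesssim1$.

*Step 2: applying Theorem E.* Choose a minimal set $I\subset\{0,\dots,s\}$ with $h=\sum_{i\in I}x_i$. It is nonempty because $h\neq0$. By minimality, the relation $-h+\sum_{i\in I}x_i=0$ has no vanishing proper nonempty subsum. In particular $c_i\ne0$ for $i\in I$. Put
$$\mu=\min I,\qquad\nu=\max I,\qquad G=\Pi_{j_\mu}Q^{K+1-j_{\nu+1}}.$$
Then $G$ divides every $x_i$ with $i\in I$, so it divides $h$. Hence $h^*\le|h|/G$. Also $x_i^*\le|c_i|$ for $i\in I$.

Let $g$ be the greatest common divisor of the terms of the relation. The integer $x_\mu/G$ is $c_\mu$ times a power of $2$, and $x_\nu/G$ is $c_\nu$ times a power of $3$. Therefore $g\le G|c_\mu c_\nu|$, and
$$\frac{|x_\nu|}g\ge Y:=\frac{\Pi_{j_\nu}}{\Pi_{j_\mu}|c_\mu|}.$$
Divide the relation by $g$ and apply Theorem E with $\varepsilon=1/K$. Since $Y\le3^{K\ell}$, we get
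$$\frac{|h|}G\prod_{i\in I}|c_i|\gg_KY^{1-1/K}\ge3^{-\ell}Y.$$

Put $m=j_{\nu+1}-1$. Using (5), the bound $|c_\mu|\lesssim1$, and then (1), we find
$$|h|\gtrsim\frac{\Pi_{j_\nu}Q^{K-m}}{\prod_{j\le m,\ j\notin J}R_j}\gtrsim\frac{B^mQ^{K-m}}{\prod_{j\le m,\ j\notin J}R_j}.$$
Finally, $J$ has at most $(K-m)/q+1$ elements greater than $m$. Since $R_j\ge B$ and $B\le Q^q$,
$$\frac{B^{K-m}}{\prod_{j>m,\ j\notin J}R_j}\le B^{(K-m)/q+1}\le3^\ell Q^{K-m}.$$
The last two displays prove the lemma. ∎

### 2.3. Proof of Theorem 3

We first partition $\{1,\dots,K\}$ into $q$ transversals whose products $\prod_{j\in J}R_j$ are within a factor $9^\ell$ of one another. Process the groups one at a time, giving larger values of $R_j$ to the transversals with smaller current products. This preserves the stated property, because $1\le R_j\le9^\ell$. By (2), each resulting transversal $J$ satisfies
$$B^K\Big/\prod_{j\notin J}R_j\ \ge\ 9^{-\ell}B^K(R_1\cdots R_K)^{-(1-1/q)}\ \ge\ 9^{-\ell}Q^K/X.\tag{6}$$

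Fix one such $J$. For each $j\in J$, divide $\mathbb R/\mathbb Z$ into $R_j$ equal arcs. This divides $(\mathbb R/\mathbb Z)^J$ into boxes. If the points $(h\theta_j)_{j\in J}$ for two distinct integers $h$ lie in the same box, then these integers differ by $\gtrsim Q^K/X$, by Lemma 4 and (6). Since $H-1\le Q^K/X$, each box receives $\lesssim1$ of the integers $0\le h<H$. Therefore
$$\sum_{0\le h<H}\prod_{j\in J}|F_{A_j}(h\theta_j)|^q\lesssim\prod_{j\in J}\ \sum_{\Delta}\sup_\Delta|F_{A_j}|^q,$$
where $\Delta$ runs over the $R_j$ arcs.

We bound the inner sum by Gallagher's method [G]. For $F=F_{A_j}$ and $R=R_j$ we have
$$\sup_\Delta|F|^q\le R\int_\Delta|F|^q+q\int_\Delta|F|^{q-1}|F'|.$$
Sum over $\Delta$, and use Hölder's inequality and Bernstein's inequality $\|F'\|_{L^q}\le2\pi R\|F\|_{L^q}$. The result is at most $(1+2\pi q)R_jE_q(A_j)$. Hence
$$\sum_{0\le h<H}\prod_{j\in J}|F_{A_j}(h\theta_j)|^q\lesssim\prod_{j\in J}R_jE_q(A_j).$$
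Now apply Hölder's inequality to (3), with one factor for each of the $q$ transversals. ∎

## 3. Proof of Theorem 1

### 3.1. Coding

We recall Mahler's coding. Let $\xi$ be a Z-number, and write $\xi(3/2)^i=n_i+r_i$ with $n_i\in\mathbb Z$ and $0\le r_i<1/2$. The integer
$$w_i=2n_i-3n_{i-1}=3r_{i-1}-2r_i$$
lies in $(-1,3/2)$, so it is $0$ or $1$. Thus $n_i=\lceil3n_{i-1}/2\rceil$, and $n_0$ determines $\xi=\lim n_i(2/3)^i$. Moreover,
$$\sum_{m\ge1}w_{i+m}(2/3)^m=2r_i<1\qquad(i\ge0).$$
We have $\frac23+(\frac23)^2>1$ and $\frac23+(\frac23)^3+(\frac23)^8>1$. So the set of positions of the ones in $(w_i)$ contains no set of the form
$$\{i,i+1\}\quad\text{or}\quad\{i,i+2,i+m\}\ \text{ with }3\le m\le7.\tag{7}$$

Let $W\subset\{0,1\}^\ell$ be the set of words obeying this restriction. It is *down-closed*: changing a $1$ to a $0$ preserves membership. Put
$$a(w)=\sum_{i=1}^\ell w_i2^{i-1}3^{\ell-i},\qquad A=a(W)\subset[0,3^\ell).$$
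For every Z-number and every $j\ge1$,
$$2^\ell n_{j\ell}-3^\ell n_{(j-1)\ell}\in A.\tag{8}$$

### 3.2. The energy of $A$

For $\eta\in\{0,1\}^\ell$, let $W_\eta=\{w\in W:w_i\le\eta_i\text{ for all }i\}$.

**Lemma 5.** *Let $\eta_1,\dots,\eta_\ell$ be independent random bits, each equal to $1$ with probability $1/3$. For every even $q\ge 2$,*
$$E_q(A)\le\mathbb E\,|W_\eta|^q .$$

*Proof.* Let $\epsilon_r=(-1)^r$. Call $(w^1,\dots,w^q)\in W^q$ a *solution* if $\sum_r\epsilon_ra(w^r)=0$. Reducing this equation modulo $3^{\ell-i+1}$ shows that, in a solution, the letters in positions greater than $i$ determine $\sum_r\epsilon_rw_i^r$ modulo $3$.

For $v\in\{0,1\}^{\ell-i}$, let $g_i(v)$ be the number of words $u\in\{0,1\}^i$ with $uv\in W$ and $u_m\le\eta_m$ for all $m\le i$. It depends only on $\eta_1,\dots,\eta_i$. We have
$$g_i(v)=g_{i-1}(0v)+\eta_i\,g_{i-1}(1v),\qquad g_{i-1}(1v)\le g_{i-1}(0v),$$
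where the inequality holds because $W$ is down-closed.

Let $N_i(v^1,\dots,v^q)$ count the solutions with the given suffixes of length $\ell-i$. We claim that
$$N_i(v^1,\dots,v^q)\le\mathbb E\prod_rg_i(v^r).$$
This is clear for $i=0$, and the case $i=\ell$ implies the lemma.

Assume the claim for $i-1$. Put $x_r=g_{i-1}(0v^r)$, $y_r=g_{i-1}(1v^r)$ and $\omega=e(1/3)$. There is a residue $b$ modulo $3$, depending only on the suffixes, such that
$$N_i(v^1,\dots,v^q)\le\mathbb E\sum_{\substack{z\in\{0,1\}^q\\ \sum\epsilon_rz_r\equiv b\ (3)}}\prod_rg_{i-1}(z_rv^r)
=\mathbb E\,\frac13\sum_{m=0}^2\omega^{-mb}\prod_r(x_r+\omega^{m\epsilon_r}y_r).$$
Since $0\le y_r\le x_r$, we have $|x_r+\omega^{\pm1}y_r|^2=x_r^2-x_ry_r+y_r^2\le x_r^2$. So the right side is at most
$$\mathbb E\Big[\frac13\prod_r(x_r+y_r)+\frac23\prod_rx_r\Big]=\mathbb E\prod_rg_i(v^r).\qquad∎$$

Let $\beta=1.501594\ldots$ be the positive solution of $\beta^{-1}+\beta^{-3}+\beta^{-8}=1$.

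**Lemma 6.** *If $\eta\in\{0,1\}^\ell$ has exactly $k$ ones, then $|W_\eta|\le8\,\beta^k(\beta-0.255)^{\ell-k}$.*

*Proof.* By (7), every word of $W$ labels a path starting at $0$ in the graph with edges
$$0\xrightarrow{0}0,\quad0\xrightarrow{1}1\xrightarrow{0}2,\quad2\xrightarrow{0}0,\quad2\xrightarrow{1}3\xrightarrow{0}4\xrightarrow{0}5\xrightarrow{0}6\xrightarrow{0}7\xrightarrow{0}0 .$$
Let $c_s(n)$ count the paths of length $n$ from $0$ to $s$ whose $i$-th label is at most $\eta_i$ for all $i\le n$. Set $c_s(n)=0$ for $n<0$. For $1\le n\le\ell$,
$$c_0(n)=c_0(n-1)+c_2(n-1)+c_7(n-1),$$
$$c_1(n)=\eta_nc_0(n-1),\qquad c_3(n)=\eta_nc_2(n-1),$$
and $c_s(n)=c_{s-1}(n-1)$ for $s=2,4,5,6,7$.

Write $f_n=c_0(n)$ and $d_n=f_n-f_{n-1}$. Then $d_n\ge c_2(n-1)\ge0$, so $f_n$ is nondecreasing. The recurrences give
$$c_1(n)\le f_{n-1},\qquad c_2(n)\le f_{n-2},\qquad c_3(n)\le\min(f_{n-3},d_n).$$
We also have $c_3(n)\le d_{n+2}$ for $n\le\ell-2$. This is trivial for $n\le0$, and otherwise
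$$c_3(n)\le\eta_nf_{n-1}=c_1(n)=c_2(n+1)\le d_{n+2}.$$

Abbreviate $c_s=c_s(n)$. Since $c_s=c_3(n-s+3)$ for $s\ge3$, it follows that
$$c_3,c_5\le d_n,\quad c_4\le d_{n-1},\quad c_6\le\min(d_{n-3},d_{n-1}),\quad c_7\le\min(f_{n-5},d_{n-4},d_{n-2}).$$
Adding the appropriate bounds gives
$$c_1+\max(c_3,c_5)\le c_0,\qquad c_2+c_4\le c_0,\qquad2c_6+3c_7\le c_0.\tag{9}$$

Define weights $\rho_0=1$, $\rho_1=\beta-1$, $\rho_2=\beta(\beta-1)$, and $\rho_s=\beta^{s-8}$ for $3\le s\le7$. To five decimals they are:

| $\rho_1$ | $\rho_2$ | $\rho_3$ | $\rho_4$ | $\rho_5$ | $\rho_6$ | $\rho_7$ |
|---|---|---|---|---|---|---|
| 0.50159 | 0.75319 | 0.13099 | 0.19669 | 0.29535 | 0.44350 | 0.66596 |

Put $V(n)=\sum_s\rho_sc_s(n)$. The recurrences and the identity $1+\rho_3=\beta\rho_2$ give
$$V(n+1)=\beta V(n)-(1-\eta_{n+1})(\rho_1c_0+\rho_3c_2).\tag{10}$$
We have $\rho_3+\rho_5\le\rho_1$, $\rho_6\le2\cdot0.222$ and $\rho_7\le3\cdot0.222$. So (9) yields
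$$V(n)\le(1+\rho_1+\rho_4+0.222)c_0+(\rho_2-\rho_4)c_2\le1.921c_0+0.557c_2.$$
As $c_2\le c_0$, we conclude that
$$0.255\,V(n)\le0.49c_0+0.1421c_2\le0.5015c_0+0.1309c_2\le\rho_1c_0+\rho_3c_2 .$$
By (10) and $V(0)=1$, we get $V(\ell)\le\beta^k(\beta-0.255)^{\ell-k}$. All weights exceed $1/8$, so $|W_\eta|\le8V(\ell)$. ∎

Take $q=14$. Since $1.5016^{14}<296.32$ and $1.2466^{14}<21.89$, the two lemmas give
$$E_{14}(A)\le8^{14}\Big(\frac{\beta^{14}+2(\beta-0.255)^{14}}3\Big)^\ell\le8^{14}\cdot113.4^{\ell}.\tag{11}$$

### 3.3. Conclusion

Put $\Lambda=2^{14}/3$, and fix a large multiple $K$ of $14$. For large $X$, let $\ell$ be the largest integer with $\Lambda^{K\ell/14}\le X$. Then $X\ll_K\Lambda^{K\ell/14}$.

Apply Theorem 3 with $q=14$, $B=P_j=R_j=3^\ell$ and $A_j=A$. Condition (1) is clear, and (2) reads $X\ge\Lambda^{K\ell/14}$. By (8) and (11), there is an absolute constant $C$ such that
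$$Z(X)\ll_Ke^{C\ell}\,X\Lambda^{-K\ell/14}\cdot113.4^{K\ell/14}\ll_Ke^{C\ell}X^{\log113.4/\log\Lambda}.$$
Here
$$\frac{\log113.4}{\log\Lambda}=\frac{4.73092\ldots}{8.60544\ldots}<0.5498,\qquad e^{C\ell}\le X^{2C/K}.$$
Taking $K$ large enough proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1. Types of blocks

Suppose $m,T(m),\dots,T^{\ell-1}(m)$ have parities $w=(w_1,\dots,w_\ell)$. By induction,
$$2^\ell T^\ell(m)=3^{w_1+\dots+w_\ell}m+b(w),\qquad b(w)=\sum_{i=1}^\ell w_i2^{i-1}3^{w_{i+1}+\dots+w_\ell}.\tag{12}$$

Let $t\in\{0,\dots,\ell\}$ be the least index maximizing $2^t3^{w_{t+1}+\dots+w_\ell}$. Put $u=w_1+\dots+w_t$ and $v=w_{t+1}+\dots+w_\ell$. We call $(t,u,v)$ the *type* of $w$. There are at most $(\ell+1)^3$ types. To each type that occurs we attach
$$P=3^{u+v},\qquad R=\ell\,2^t3^v,\qquad A=\{b(w):w\text{ has this type}\}.$$
With $Q=2^\ell$, the choice of $t$ gives $\max(P,Q)\le R\le9^\ell$ and $A\subset[0,R]$.

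**Lemma 7.** *Let $\kappa=0.172$ and $\tau=\log_34$. For every type,*
$$R^{1+\kappa}P^\tau E_4(A)\le\ell^2Q^{4+\tau}.$$

*Proof.* Consider quadruples of words of the given type with $b(w^1)+b(w^2)=b(w^3)+b(w^4)$. View each as an array with four rows and $\ell$ columns. Divide the equation by $3^{u+v}$, noting that
$$3^{-u-v}b(w)=\sum_iw_i2^{i-1}3^{-(w_1+\dots+w_i)}\in\mathbb Z_2 .$$
Reduction modulo $2^i$ shows that the first $i-1$ columns determine the parity of the number of ones in column $i$.

For $y>0$, give a column with $k$ ones the weight $y^{k/2}$. The columns with $k$ even have total weight
$$\Gamma(y)=1+6y+y^2,$$
and those with $k$ odd have total weight $\Gamma(y)-(\sqrt y-1)^4\le\Gamma(y)$.

Use $y_1=2$ in the first $t$ columns and $y_2=2\cdot3^{(1+\kappa)/2}$ in the others. Give an array the product of its column weights. Choosing the columns from left to right, we see that our quadruples have total weight at most $\Gamma(y_1)^t\Gamma(y_2)^{\ell-t}$. Each of them has weight
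$$y_1^{2u}y_2^{2v}=4^{u+v}3^{(1+\kappa)v}=P^\tau3^{(1+\kappa)v}.$$
Since $\Gamma(2)=17$, it follows that
$$R^{1+\kappa}P^\tau E_4(A)\le\ell^2\,(17\cdot2^{1+\kappa})^t\,\Gamma(y_2)^{\ell-t}.$$
The lemma now follows from
$$17\cdot2^{1.172}<38.31,\qquad\Gamma(y_2)<\Gamma(3.808)<38.35,\qquad2^{4+\tau}=38.368\ldots\qquad∎$$

### 4.2. Conclusion

By dyadic summation, it suffices to count the integers $n\in[X,2X]$ with $\sigma(n)>\frac43\log_2n$. Fix a large integer $M\ge10$. Let $X$ be large in terms of $M$, and put $\ell=\lfloor(\log_2X)/M\rfloor$.

Cut the parity sequence of such an $n$ into blocks of length $\ell$. Let $P_j,R_j,A_j$ be attached to the type of the $j$-th block. Let $K$ be the largest multiple of $4$ with $(R_1\cdots R_K)^{3/4}\le X$. Since $2^\ell\le R_j\le9^\ell$ and $9^{3\ell}\le X$, we have
$$4\le K\le2M,\qquad K\ell\le\tfrac43\log_2X,\qquad(R_1\cdots R_K)^{3/4}>9^{-3\ell}X.\tag{13}$$

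Sort the integers $n$ into classes according to $K$ and the types of their first $K$ blocks. There are $O_M(\ell^{6M})$ classes. Fix a nonempty class, and let $n$ belong to it.

By (13), $T^i(n)\ge n\ge X$ for all $i\le K\ell$. Each odd step in this range multiplies the current value by at most $\frac32(1+\frac1{3X})$. So for $j\le K$,
$$1\le\frac{T^{j\ell}(n)}n\le\frac{\Pi_j}{Q^j}\Big(1+\frac1{3X}\Big)^{K\ell}\le\frac{2\,\Pi_j}{Q^j}.\tag{14}$$
Thus (1) holds with $B=Q$. By the choice of $K$, condition (2) holds with $q=4$ and with $2X$ in place of $X$.

By (12), Theorem 3 bounds the size of the class. Together with Lemma 7, it shows that this size is
$$\ll_Me^{C\ell}X\prod_{j=1}^K\Big(\frac{R_jE_4(A_j)}{Q^4}\Big)^{1/4}
\le e^{C\ell}\ell^{M}X\,(R_1\cdots R_K)^{-\kappa/4}\Big(\frac{Q^K}{\Pi_K}\Big)^{\tau/4},$$
where $C$ is absolute. By (13) and (14), this is $\ll e^{C'\ell}\ell^MX^{1-\kappa/3}$, with $C'$ absolute.

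Summing over the classes gives the bound
$$\ll_M(\log X)^{7M}X^{1-\kappa/3+2C'/M}.$$
Since $1-\kappa/3=0.94266\ldots<0.943$, taking $M$ large enough proves Theorem 2. ∎
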